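\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\gg{{\mathfrak g}}
\def\eps{{\varepsilon}}
\def\D{{\mathcal D}}
\def\Cq{{\mathcal C}}
\def\Eo{E^\circ}
\def\eo{e^\circ}
\def\inn{{\rm in}}
\def\out{{\rm out}}
\def\Scal{{\rm Scal}}
\def\<{\langle}
\def\>{\rangle}
\def\qed{\hfill$\Box$\par\medskip}
\def\bib#1{\bibitem[#1]{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Existence and nonexistence of minimizers of\\
higher order gauge invariant functionals\\ in the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setlength{\parindent}{0em}
\setlength{\parskip}{0.5ex}

\begin{abstract}\noindent
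We study the higher order Yang-Mills type functionals $Y_n$ and $Z_n$ of Gastel and Scheven on closed manifolds of the critical dimension $2n\ge6$. For every compact structure group and every principal bundle $P$, we show that the infimum on $P$ splits exactly into the energy of a minimizer on a bundle isomorphic to $P$ off one point and the energies of finitely many minimizing bubbles. The change of the bundle cannot be avoided: for both functionals and all $n\ge3$ there are bundles without a minimizer. In dimension six, however, every bundle carries a minimizer as soon as the scalar curvature exceeds $0$ (for $Y_3$) or $3$ (for $Z_3$) at one point. Both thresholds are optimal.
\end{abstract}

\section{Introduction}

In the critical dimension, a minimizing sequence of connections may leave the bundle on which it started. For the Yang-Mills functional on four-manifolds, this has been familiar since Sedlacek \cite{Se} combined the direct method with the gauges of Uhlenbeck \cite{Uh}. Hong, Tian and Yin \cite{HTY} later accounted for the lost energy by bubbles.

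Gastel and Scheven \cite{GS} found functionals for which the critical dimension is $2n$. For a connection $A$ on a principal $G$-bundle $P\to M$, they are
\[
  Y_n(A)=\int_M\big(|d_A^{*\wedge(n-2)}F_A|^2+|F_A|^n\big),\qquad
  Z_n(A)=\int_M\big(|D_A^{n-2}F_A|^2+|F_A|^2\big).
\]
Here $d_A^{*\wedge(n-2)}=\cdots d_A^*d_Ad_A^*$ has $n-2$ alternating factors, and $D_A$ is the full covariant derivative. By \cite{GS}, every bundle carries a minimizer if $\dim M<2n$. For $\dim M=2n$ and $G=SU(k)$, the main result \cite[Thm.~8.3]{GS} gives a minimizer among all connections on all bundles that have the same de Rham Chern classes $c_1,\ldots,c_{n-1}$ as $P$. This leaves two questions.
\begin{enumerate}\renewcommand{\labelenumi}{(\arabic{enumi})}
\item How much of $P$ survives, and what happens for other groups? Real Chern classes miss a good deal. For example, pull back the nontrivial $SU(2)$-bundle over $S^5$ to $S^5\times S^{2n-5}$. All Chern classes vanish, so the theorem just quoted returns a flat connection on a different bundle.
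\item Is the change of the bundle really necessary, or is the infimum always attained on $P$ itself?
\end{enumerate}

We answer both for all $n\ge3$. {\em For any compact group, the bundle survives outside one point. It need not survive entirely, but in dimension six a single point of sufficiently positive scalar curvature guarantees that it does.\/}

The work on (1) has several precedents. Isobe \cite{Is} studied the topology of Sobolev bundles under weak convergence in the critical dimension, and Sil \cite{Si} proved that it is stable if $|F_A|^n$ is equiintegrable. Decompositions of minimizing sequences of maps were obtained by Duzaar and Kuwert \cite{DK}, see also \cite{GN} and \cite{HJL} for higher order energies. We follow their scheme of cutting and gluing, which spares us a removable singularity theorem.

Our approach to (2) is modelled on scalar problems with critical exponent. We use test connections in the spirit of Aubin \cite{Au}, Brezis and Nirenberg \cite{BN} and Taubes \cite{Ta}, and we prove a gauge theoretic counterpart of the Sobolev inequality with optimal first constant, cf.\ \cite{HV}. Dimension six is special because $Y_3$ and $Z_3$ differ only by lower order terms from conformally invariant energies, of the kind studied in \cite{GPS} and \cite{GLWZ}.

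After the preliminaries in Section~\ref{sec:basics}, the paper contains the following.
\begin{description}
\item[Section~\ref{sec:compact}.] \emph{Compactness on a fixed bundle} in the absence of concentration, and a surgery that separates concentrating parts from the rest.

\item[Section~\ref{sec:bubbles}.] \emph{Minimizing bubbles.} Every element of $\pi_{2n-1}(G)$ splits, without loss of energy, into classes that contain minimizers on $\R^{2n}$. See Proposition~\ref{bubbles}.

\item[Section~\ref{sec:six}.] \emph{A strict inequality in dimension six.} A bubble costs less than its Euclidean energy where the scalar curvature is large enough. This is Proposition~\ref{strict}.

\item[Section~\ref{sec:flat}.] \emph{A sharp inequality on flat manifolds}, in all dimensions $2n\ge6$. It is stated in Proposition~\ref{sharp}.

\item[Section~\ref{sec:general}.] \emph{Existence and energy identity for all compact groups.} The infimum on $P$ is the energy of a minimizer on a bundle isomorphic to $P$ off one point, plus the energies of minimizing bubbles which make up the topological difference. If $\pi_{2n-1}(G)=0$, every bundle carries a minimizer. See Theorem~\ref{main} and Corollary~\ref{family}.

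\item[Section~\ref{sec:fixed}.] \emph{Existence on every bundle over a six-manifold}, provided $\max\Scal>0$ for $Y_3$, or $\max\Scal>3$ for $Z_3$. This is Theorem~\ref{six}.

\item[Section~\ref{sec:non}.] \emph{Bundles without minimizers}, for both functionals and all $n\ge3$. The examples in Theorem~\ref{non} also show that the constants $0$ and $3$ are optimal.
\end{description}

We do not know a curvature condition that guarantees existence for $n\ge4$. Moreover, our examples for $Z_n$ include $G=SU(k)$, while those for $Y_n$ need a group with a circle factor.

\section{Basics}\label{sec:basics}

\subsection{The functionals}

Throughout, $n\ge3$, and $M$ is a closed connected Riemannian manifold of dimension $2n$. The group $G$ is a closed subgroup of a unitary group, and its Lie algebra $\gg$ carries an invariant inner product. Bundles are smooth principal $G$-bundles. We call a bundle \emph{flat} if it admits a smooth flat connection. Unless stated otherwise, connections are of class $H:=W^{n-1,2}$.

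The letter $E$ stands for $Y_n$ or $Z_n$, and $\D F_A$ for $d_A^{*\wedge(n-2)}F_A$ or $D_A^{n-2}F_A$, respectively. We write $I(P)$ for the infimum of $E$ on $P$. The scaling invariant part of $E$ is $\Eo=\int\eo$, where
\[
  \eo(A):=|\D F_A|^2+|F_A|^n\ \mbox{ for }Y_n,\qquad
  \eo(A):=|\D F_A|^2\ \mbox{ for }Z_n.
\]
Concentration will be detected by the scaling invariant measure
\[
  \nu_A:=\big(|D_A^{n-2}F_A|^2+|F_A|^n\big)\,dv,
\]
which dominates $\eo(A)\,dv$ up to a constant.

In a local trivialization,
\begin{equation}\label{poly}
  \D F_A=LA+{\mathcal R}(A).
\end{equation}
Here $L$ is the linear operator $d^{*\wedge(n-2)}d$ or $\nabla^{n-2}d$, and ${\mathcal R}(A)$ is a sum of multilinear expressions in $\partial^{j_1}A,\ldots,\partial^{j_l}A$ with smooth coefficients, where
\begin{equation}\label{weights}
  l\ge2,\qquad (j_1+1)+\ldots+(j_l+1)\le n.
\end{equation}
Since $H\hookrightarrow W^{j,2n/(j+1)}$, the map $A\mapsto(\D F_A,F_A)$ is continuous from $H$ to $L^2\times L^n$. By Rellich's theorem it also preserves weak convergence. Hence $E$ is continuous and weakly sequentially lower semicontinuous, and $I(P)$ can be computed with smooth connections.

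A connection is called \emph{regular} if it is smooth, with one exception. For $Y_n$ with odd $n$ we only ask for class $C^{2n-2}$, which makes a critical point a classical solution of the Euler-Lagrange equation.

\subsection{Estimates and regularity}

We use the following known results.

\begin{theorem}[\cite{Uh}, \cite{GS}]\label{known}
There are positive constants $C,\kappa,r_0$, independent of the bundle, with the following properties.

(i) Every smooth connection satisfies $\nu_A(M)\le C\big(E(A)^{2/n}+E(A)^{n/2}\big)$.

(ii) If $A$ is smooth, $r\le r_0$ and $\nu_A(B_{2r})<\kappa$, there is a smooth trivialization over $B_r$ in which $d^*A=0$ and
\[
  \sum_{j=0}^{n-1}\|\nabla^jA\|_{L^{2n/(j+1)}(B_r)}\le C\nu_A(B_{2r})^{1/n}.
\]
On $\R^{2n}$ this holds for all $r$.

(iii) If a connection form of class $H$ on a ball satisfies $d^*A=0$ and is critical for $E$, then it is regular. The same is true for the functional $Y_3+\int|F_A|^2$.
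\end{theorem}

Parts (i) and (ii) are Theorems 3.1 and 4.1 of \cite{GS}. The Coulomb gauge of a smooth connection is smooth by elliptic regularity, cf.\ \cite[Ch.~6]{We}. Part (iii) is Lemma~6.3 and Theorem~7.1 of \cite{GS}, whose growth conditions allow the additional term $d_A^*F_A$. Smoothness is stated there for all $n$. For odd $n$, however, the map $F\mapsto|F|^{n-2}F$ is not smooth at $0$, which limits the concluding Schauder iteration. This map is locally $C^{1,1}$, so the iteration does reach $C^{2n-2}$, and we use no more than that.

\subsection{Connected sums of bundles}\label{sec:sums}

For $q\in\pi_{2n-1}(G)$, let $Q_q$ be the bundle over $S^{2n}=\R^{2n}\cup\{\infty\}$ with clutching class $q$. Given $P\to M$, trivialize it over an embedded ball, cut it along the boundary sphere, and reglue by a map of class $q$. We denote the result by $P\#q$.

By the disc theorem and the homotopy invariance of bundles, a different choice of ball and trivialization amounts to replacing $q$ by $\pm\gamma q\gamma^{-1}$ with $\gamma\in G$. These finitely many changes affect none of the energies below, so we suppress them: $P'\cong P\#q$ means that this holds for suitable choices. Then $P\#(q+q')\cong P\#q\#q'$.

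Two bundles $P,P'$ are isomorphic over the complement of a point if and only if $P'\cong P\#q$ for some $q$. In this case all their characteristic classes of degree less than $2n$ agree, with arbitrary coefficients, because restriction to the complement of a point is injective on cohomology in these degrees.

\section{Compactness and surgery}\label{sec:compact}

The first lemma is a $W^{n-1,2}$-version of Sil's stability theorem \cite{Si}. It rests on the continuity of transition functions between Coulomb gauges, which goes back to \cite{Ta} and \cite{Ri}. The H\"older estimate we use is found in \cite{Sh} and \cite{Si}.

\begin{lemma}\label{compact}
There is $\eps_0>0$ with the following property. Let $A_i$ be smooth connections on bundles $P_i\to M$, and assume that every point has a neighborhood $V$ with $\limsup_i\nu_{A_i}(V)<\eps_0$. Then, along a subsequence, the $P_i$ can be identified with one bundle $P_*$ in such a way that $A_i\rightharpoonup A_*$ weakly in $H$. If $A_*$ minimizes $E$ on $P_*$, it is regular.
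\end{lemma}

{\bf Proof.} By Theorem~\ref{known}\,(ii), we can cover $M$ by finitely many balls $U_\alpha\Subset U_\alpha'$ such that, for large $i$, $A_i$ is represented on $U_\alpha'$ by a Coulomb form $A_i^\alpha$. These forms are bounded in $H$, and $\|A_i^\alpha\|_{L^{2n}}\le C\eps_0^{1/n}$. The transition functions $\phi=\phi^i_{\alpha\beta}$ satisfy
\begin{equation}\label{trans}
  d\phi=\phi A_i^\beta-A_i^\alpha\phi.
\end{equation}
Differentiating repeatedly, we see that $\nabla^j\phi$ is bounded in $L^{2n/j}$ for $1\le j\le n$. The Coulomb conditions give $|\Delta\phi|\le C(|A_i^\alpha|+|A_i^\beta|)|d\phi|$. For a cutoff function $\zeta$ supported in $U_\alpha'\cap U_\beta'$, the Calder\'on-Zygmund estimate on $M$ therefore yields
\[
  \|\zeta\phi\|_{W^{2,3n/2}}\le C\eps_0^{1/n}\|d(\zeta\phi)\|_{L^{6n}}+C_\zeta,
\]
with $C$ independent of $\zeta$. If $\eps_0$ is small, Sobolev's inequality lets us absorb the first term. Thus the $\phi^i_{\alpha\beta}$ are uniformly H\"older continuous on $U_\alpha\cap U_\beta$. Along a subsequence they converge uniformly to a cocycle $\phi_{\alpha\beta}$, and $A_i^\alpha\rightharpoonup A^\alpha$ in $H$.

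Let $\{\zeta_\gamma\}$ be a partition of unity subordinate to $\{U_\gamma\}$. Let $\Pi$ be the nearest point projection onto $G$, defined near $G$ in the space of matrices. It commutes with left and right multiplication by $G$. If a smooth cocycle $\psi_{\alpha\beta}$ is uniformly close to $\phi^i_{\alpha\beta}$, then
\begin{equation}\label{patch}
  u^i_\alpha:=\Pi\Big(\sum_\gamma\zeta_\gamma\,\phi^i_{\alpha\gamma}\psi_{\gamma\alpha}\Big)
  \qquad\mbox{satisfies}\qquad
  \phi^i_{\alpha\beta}u^i_\beta=u^i_\alpha\psi_{\alpha\beta}.
\end{equation}
We take $\psi=\phi^{i_0}$ for a fixed large $i_0$. Then the $u^i_\alpha$ identify $P_i$ with $P_*:=P_{i_0}$. By the chain rule, $\nabla^ju_\alpha^i$ is bounded in $L^{2n/j}$ for $1\le j\le n$. Hence the forms $(u^i_\alpha)^*A_i^\alpha$ are bounded in $H$ and converge weakly to $u_\alpha^*A^\alpha$, where $u_\alpha$ is given by \eqref{patch} with the limit cocycle. These limits define $A_*$.

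If $A_*$ is a minimizer, the Coulomb forms $A^\alpha$ are critical by gauge invariance, hence regular. By the limits of \eqref{trans} and \eqref{patch}, the maps $\phi_{\alpha\beta}$ and $u_\alpha$ have one more derivative than these forms. So $A_*$ is regular.\qed

\begin{corollary}\label{regular}
If $E$ attains its infimum on $P$, it does so at a regular connection. The same holds for $Y_3+\int|F_A|^2$. In particular, a bundle that has a connection of class $H$ with $F_A=0$ is flat.
\end{corollary}

{\bf Proof.} Approximate a minimizer strongly in $H$ by smooth connections. The densities of $\nu_{A_i}$ converge in $L^1$, so Lemma~\ref{compact} applies, and $A_*$ is again a minimizer. For the last assertion, take $E=Z_n$.\qed

We fix the annuli $T:=B_6\setminus B_{1/2}$ and $U:=B_5\setminus\overline B_1$, and a smooth radial function $\chi$ with values in $[0,1]$, equal to $0$ on $B_3$ and to $1$ outside $B_4$. The next lemma is a qualitative form of \cite[Lemma~5.3]{GS}.

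\begin{lemma}\label{annulus}
Consider annuli $r_iT$, either in $\R^{2n}$ or, with $r_i\to0$, in normal coordinates at a point of $M$. Let $A_i$ be smooth connections with $\nu_{A_i}(r_iT)\to0$. Then a subsequence admits smooth trivializations over $r_i\overline U$ in which, after rescaling to $r_i=1$, we have $A_i\to0$ in $H(U)$.
\end{lemma}

{\bf Proof.} The rescaled metrics converge smoothly. We repeat the proof of Lemma~\ref{compact} with a cover of a closed annulus slightly larger than $\overline U$. Now $A_i^\alpha\to0$ in $H$. By \eqref{trans}, $\nabla^j\phi^i_{\alpha\beta}\to0$ in $L^{2n/j}$ for $1\le j\le n$, and the limit cocycle is locally constant. Choosing it as $\psi$ in \eqref{patch}, we get $u_\alpha^i\to1$ in $W^{n,2}\cap L^\infty$, so $(u_\alpha^i)^*A_i^\alpha\to0$ in $H$. Since the annulus is simply connected, $\psi$ can be trivialized by locally constant gauge changes.\qed

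Now let $A$ be a smooth connection on $P$, let $B_{6r}$ be a coordinate ball, and let a trivialization over $rU$ be given. \emph{Surgery} produces two connections.
\begin{itemize}
\item $A^\out$ equals $A$ outside $B_{5r}$, $\chi(x/r)A$ on $rU$, and $0$ on $\overline B_r$. It lives on the bundle $P^\out$ obtained by extending the trivialization inwards.
\item $A^\inn$ equals $A$ on $\overline B_r$, $\eta(x/r)A$ on $rU$, and $0$ on $S^{2n}\setminus B_{5r}$. It lives on the bundle $Q_q$ obtained by extending the trivialization outwards.
\end{itemize}
Here $\eta\in C_c^\infty(B_5)$ equals $1$ near $\overline B_1$. We take $\eta=1-\chi$ except in Section~\ref{sec:flat}. By construction, $P\cong P^\out\#q$. In the situation of Lemma~\ref{annulus},
\begin{equation}\label{neck}
  \nu_{A_i}(r_iU)+\nu_{A_i^\out}(r_iU)+\nu_{A_i^\inn}(r_iU)\to0.
\end{equation}

\section{Minimizing bubbles}\label{sec:bubbles}

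A \emph{bubble} of class $q$ is a connection $\Omega$ of class $H$ on $Q_q\to S^{2n}$. We compute $\Eo(\Omega)$ and $\nu_\Omega$ with the Euclidean metric $g_0$ on $\R^{2n}$, and write $\nu^S_\Omega$ for the measure defined by the round metric. Let $\sigma(q)$ be the infimum of $\Eo$ over all bubbles of class $q$. A bubble attaining it is called \emph{minimizing}. Reflections and constant gauge changes show $\sigma(\pm\gamma q\gamma^{-1})=\sigma(q)$. Finally, $\Cq(q)$ denotes the set of smooth bubbles of class $q$ that are flat near $\infty$.

\begin{lemma}\label{basic}
(i) On bubbles of class $q$, the energy $\Eo$ is finite, continuous and weakly sequentially lower semicontinuous, and $\Cq(q)$ is dense.

(ii) For $\Omega\in\Cq(q)$ and $R\ge0$,
\[
  \nu_\Omega^S(\{|x|>R\})\le C\nu_\Omega(\{|x|>R\}),\qquad
  \nu_\Omega(\R^{2n})\le C\big(\Eo(\Omega)^{2/n}+\Eo(\Omega)^{n/2}\big).
\]

(iii) We have $\sigma(q+q')\le\sigma(q)+\sigma(q')$ and $I(P\#q)\le I(P)+\sigma(q)$.
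\end{lemma}

{\bf Proof.} We use that in dimension $2n$ both $|F|^n\,dv$ and the $L^2$-norm of covariant $n$-tensors are conformally invariant.

(i) In the coordinate $y=x/|x|^2$ we have $g_0=|y|^{-4}dy^2$. Hence the Euclidean $D^{n-2}F$ is a sum of the derivatives $D^j_yF$, $j\le n-2$, taken with respect to $dy^2$, with coefficients of size $O(|y|^{j-n+2})$. Near $y=0$, the tensor $D_y^jF\in W^{n-2-j,2}$ depends continuously on $\Omega\in H$. Hardy's inequality gives finiteness and continuity. Lower semicontinuity follows by exhausting $\R^{2n}$ with balls. Cutting off a smooth form in a ball of radius $r$ changes it by $O(r)$ in $H$, which gives the density.

(ii) The round metric is $e^{2\varphi}g_0$ with $|\partial^j\varphi|\le C(1+|x|)^{-j}$ for $j\ge1$. Therefore
\begin{equation}\label{round}
  \nu^S_\Omega\le C\Big(|F_\Omega|^n+\sum_{j=0}^{n-2}(1+|x|)^{2(j-n+2)}|D_\Omega^jF_\Omega|^2\Big)dx.
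\end{equation}
For compactly supported $f$ and $s<n$, radial integration by parts gives
\[
  \int_{|x|>R}|x|^{-2s}f^2\le\frac1{(n-s)^2}\int_{|x|>R}|x|^{2-2s}|df|^2,
\]
since the boundary term has the favorable sign. We apply this repeatedly to $f=|D_\Omega^jF_\Omega|$, using Kato's inequality $|df|\le|D_\Omega^{j+1}F_\Omega|$, and obtain the first estimate. For the second, shrink $\Omega$ by a factor $\lambda$, insert it into the trivial connection on a flat torus, and apply Theorem~\ref{known}\,(i). The term $\int|F|^2=O(\lambda^{2n-4})$ disappears as $\lambda\to0$.

(iii) For the first inequality, translate elements of $\Cq(q)$ and $\Cq(q')$ so that their curvatures are supported in disjoint balls, and glue them. For the second, note that smooth connections on $P$ which are flat near a given point are dense, as in (i). Into such a connection $A$ we insert $\Omega\in\Cq(q)$ at scale $\lambda$, using normal coordinates. The energy tends to $E(A)+\Eo(\Omega)$ as $\lambda\to0$.\qed

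Next we split off one compact piece from a sequence of bubbles, normalizing by the concentration function as in \cite{Li}.

\begin{lemma}\label{split}
There is $\sigma_0>0$ with the following property. Let $\Omega_i\in\Cq(q_i)$, $q_i\ne0$, have bounded energy. Then there are a number $b\ge\sigma_0$ and a bubble $\Omega'$ of some class $q'$ such that, along a subsequence,
\[
  \Eo(\Omega')\le b,\qquad \Eo(\Omega_i)\ge b+\sigma(q_i-q')-o(1).
\]
\end{lemma}

{\bf Proof.} There is $\eps_1>0$ with $\nu_\Omega(\R^{2n})\ge\eps_1$ for all $\Omega\in\Cq(q)$, $q\ne0$. Otherwise Lemma~\ref{basic}\,(ii), Lemma~\ref{compact} and Corollary~\ref{regular} would produce a nontrivial flat bundle over $S^{2n}$. Fix a small $\eps\in(0,\eps_1)$. After translations and dilations,
\[
  \nu_{\Omega_i}(B_1)=\max_x\nu_{\Omega_i}(B_1(x))=\eps.
\]
The measures $\nu_{\Omega_i}$ are bounded, and we may assume that they converge weakly* to a finite measure $\nu$ on $\R^{2n}$. Choose $r_i\to\infty$ so slowly that $\nu_{\Omega_i}(B_{6r_i})\to\nu(\R^{2n})$. Then
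\begin{equation}\label{tail}
  \limsup_{i\to\infty}\nu_{\Omega_i}(B_{6r_i}\setminus B_R)\le\nu(\R^{2n}\setminus B_R)\qquad\mbox{for all }R.
\end{equation}
In particular $\nu_{\Omega_i}(r_iT)\to0$. Surgery yields $\Omega_i^\inn\in\Cq(q_i')$ and $\Omega_i^\out\in\Cq(q_i-q_i')$, and by \eqref{neck},
\[
  \Eo(\Omega_i)=\Eo(\Omega_i^\inn)+\Eo(\Omega_i^\out)+o(1).
\]
We may assume $\Eo(\Omega_i^\inn)\to b$. Since $\nu_{\Omega_i^\inn}(B_1)=\eps$, Lemma~\ref{basic}\,(ii) bounds $b$ below by some $\sigma_0(\eps)>0$.

We check that Lemma~\ref{compact} applies to $\Omega_i^\inn$ on the round sphere. For fixed $x\in\R^{2n}$ and large $i$, Theorem~\ref{known}\,(ii) and \eqref{round} bound the round measure of $B_{1/2}(x)$ by $C\eps^{2/n}$, with $C$ independent of $x$. We choose $\eps$ so that this is less than $\eps_0$. Near $\infty$, the round measure is small by \eqref{tail}, \eqref{neck} and Lemma~\ref{basic}\,(ii). Thus, along a subsequence, the bundles $Q_{q_i'}$ are isomorphic, and we may take $q_i'=q'$ constant. The weak limit $\Omega'$ has class $q'$ and energy at most $b$.\qed

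\begin{proposition}\label{bubbles}
(i) For every $\Lambda$, only finitely many classes satisfy $\sigma(q)\le\Lambda$.

(ii) Every $q\ne0$ is a finite sum of nonzero classes $q_j$ that contain minimizing bubbles and satisfy $\sigma(q)=\sum_j\sigma(q_j)$.
\end{proposition}

{\bf Proof.} (i) Otherwise let $\Lambda_0$ be the infimum of the $\Lambda$ for which the assertion fails. Choose distinct $q_i\ne0$ and $\Omega_i\in\Cq(q_i)$ with $\Eo(\Omega_i)\le\Lambda_0+\sigma_0/2$. By Lemma~\ref{split}, infinitely many of the distinct classes $q_i-q'$ have $\sigma\le\Lambda_0-\sigma_0/4$, a contradiction.

(ii) For a minimizing sequence in $\Cq(q)$, Lemmas~\ref{split} and~\ref{basic}\,(iii) give
\[
  \sigma(q)\ge b+\sigma(q-q')\ge\Eo(\Omega')+\sigma(q-q')\ge\sigma(q')+\sigma(q-q')\ge\sigma(q).
\]
So equality holds throughout. Hence $\Omega'$ is minimizing, $\sigma(q')=b\ge\sigma_0$, and $q'\ne0$. If $q-q'\ne0$, we repeat the argument with this class. The process ends, because each step lowers $\sigma$ by at least $\sigma_0$.\qed

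\section{A strict inequality in dimension six}\label{sec:six}

In this section $n=3$. We write $E=\Eo+\theta\int|F|^2$ and set
\[
  (\theta,c):=(0,2)\ \mbox{ for }Y_3,\qquad(\theta,c):=(1,10)\ \mbox{ for }Z_3.
\]
For $K>0$, let $g_K:=(1+\frac K4|x|^2)^{-2}g_0$ be the metric of curvature $K$ on $S^6$. The following identity is a case of the conformal invariance established in \cite{GPS} and \cite{GLWZ}. We include the calculation because the constants matter.

\begin{lemma}\label{conformal}
Every bubble satisfies
\begin{equation}\label{confid}
  \Eo(\Omega)=\Eo_{g_K}(\Omega)+cK\int_{S^6}|F_\Omega|_{g_K}^2\,dv_{g_K}.
\end{equation}
\end{lemma}

{\bf Proof.} By density we may assume $\Omega\in\Cq(q)$. Write $F=F_\Omega$, $w=1+\frac K4|x|^2$ and $\varphi=-\log w$. Then
\[
  |d_\Omega^*F|^2_{g_K}\,dv_{g_K}=|d_\Omega^*F-2\iota_{\nabla\varphi}F|^2\,dx,\qquad
  |F|^2_{g_K}\,dv_{g_K}=w^{-2}|F|^2\,dx,
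\]
where the left-hand sides refer to $g_K$ and the right-hand sides to $g_0$. Put $\Theta_{ij}:=\<\iota_{e_i}F,\iota_{e_j}F\>$, which has trace $2|F|^2$. For every vector field $X$, the Bianchi identity gives
\[
  \int\<d_\Omega^*F,\iota_XF\>=\int\<F,d_\Omega\iota_XF\>
  =\int\Big(\partial_iX^j\,\Theta_{ij}-\tfrac12({\rm div}X)|F|^2\Big).
\]
Using $\varphi_{ij}-\varphi_i\varphi_j=-\frac K{2w}\delta_{ij}$ and $|\nabla\varphi|^2=K(w-1)w^{-2}$, we obtain
\begin{align*}
  \int\big(|d_\Omega^*F-2\iota_{\nabla\varphi}F|^2-|d_\Omega^*F|^2\big)
  &=\int\big(2\varphi_{ii}|F|^2-4(\varphi_{ij}-\varphi_i\varphi_j)\Theta_{ij}\big)\\
  &=-2K\int w^{-2}|F|^2.
\end{align*}
As $\int|F|^3$ is conformally invariant, this settles the case of $Y_3$. For two-forms in dimension six and constant curvature $K\ge0$, the Weitzenb\"ock formula reads
\[
  \int|D_\Omega F|^2=\int|d_\Omega^*F|^2-8K\int|F|^2+\int C_3(F),
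\]
with a universal cubic form $C_3$. The last integral is conformally invariant, so the constant for $Z_3$ is $2+8$.\qed

\begin{proposition}\label{strict}
Assume $\Scal(x_0)>30\,\theta/c$ at some point $x_0\in M$. If $I(P)$ is attained and $q\ne0$ contains a minimizing bubble, then
\[
  I(P\#q)<I(P)+\sigma(q).
\]
\end{proposition}

{\bf Proof.} We insert the bubble at $x_0$ and average over its rotations.

\textbf{Step 1: Decay of the bubble.} By \eqref{confid} with $K=1/c$, the minimizing bubbles are the minimizers of $Y_3+\int|F|^2$ or $Z_3$ on a round sphere. By Corollary~\ref{regular}, there is one, say $\Omega$, of class $C^4$ on all of $S^6$. We trivialize $Q_q$ over $S^6\setminus\{0\}$ so that the form $\Omega$ vanishes at $\infty$. Let $z$ be the Euclidean coordinate and $s:=1+|z|$. Applying the inversion, we find
\begin{equation}\label{decay}
  |\partial^j\Omega|\le Cs^{-3-j}\quad(|z|\ge1,\ j\le2),\qquad
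  |F_\Omega|\le Cs^{-4},\qquad|D_\Omega F_\Omega|\le Cs^{-5}.
\end{equation}
Let $\ell(h,a)\,dz$ be the linearization at $(h,a)=0$ of the measure $\eo(\Omega+a)\,dv$, computed with the metric $g_0+h$. By \eqref{decay},
\begin{equation}\label{ellbound}
  |\ell(h,0)|\le C\big(s^{-10}|h|+s^{-9}|\partial h|\big).
\end{equation}
We differentiate \eqref{confid} at $K=0$. This may be done under the integral, because for $0\le K\le1$ the $K$-derivatives of the densities are $O(s^{-8})$. The result is
\begin{equation}\label{firstvar}
  \int_{\R^6}\ell\big(-\tfrac12|z|^2g_0,0\big)\,dz=-c\int_{\R^6}|F_\Omega|^2\,dz.
\end{equation}

\textbf{Step 2: The test connections.} From now on, $K:=\Scal(x_0)/30$. The $SO(6)$-average of the curvature tensor at $x_0$ has constant sectional curvature $K$. In normal coordinates $y$, the average of the metric thus agrees to second order with that of the space form. After the substitution $y=(1-\frac K{12}|x|^2)x$, which commutes with rotations, we have $g=g_0+O(|x|^2)$ and
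\begin{equation}\label{average}
  \int_{SO(6)}R^*g\,dR=\big(1-\tfrac K2|x|^2\big)g_0+O(|x|^3),
\end{equation}
with the corresponding bounds on derivatives.

Let $A$ be a regular minimizer on $P$, written in radial gauge near $x_0$. The form $A$ is of class $C^3$ and vanishes at $0$. Its $SO(6)$-average is an invariant one-form without radial component, and hence is zero.

For small $\lambda>0$ and $R\in SO(6)$, let $\Phi(z):=\lambda Rz$ and $\rho:=\lambda^{2/5}$, and define
\[
  A_{\lambda,R}:=\chi(x/\lambda)A+\big(1-\chi(x/\rho)\big)(\Phi^{-1})^*\Omega .
\]
This agrees with the rescaled bubble near $0$ and with $A$ outside $B_{4\rho}$, so it is a connection on $P\#q$. By Section~\ref{sec:sums}, any prescribed version of $P\#q$ arises in this way after reflecting or conjugating $\Omega$.

On $B_{4\rho}\setminus B_\rho$, the $j$-th derivatives of the second summand are $O(\lambda^2\rho^{-3-j})=O(\rho^{2-j})$ for $j\le2$. The energy density is therefore bounded there, and
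\begin{equation}\label{outside}
  E(A_{\lambda,R};M\setminus B_\rho)\le I(P)+C\rho^6=I(P)+C\lambda^{12/5}.
\end{equation}

\textbf{Step 3: Expansion in $B_\rho$.} We pull back by $\Phi$ and divide the metric by $\lambda^2$. On $B_{\rho/\lambda}$ we obtain the metric $g_0+h:=\lambda^{-2}\Phi^*g$ and the connection $\Omega+a$, where $a:=\chi\,\Phi^*A$ vanishes on $B_3$. The energy density becomes $\eo+\theta\lambda^2|F|^2$. We have $\lambda s\le1$ and
\[
  |h|+s|\partial h|\le C\lambda^2s^2,\qquad |a|+s|\partial a|\le C\lambda^2s,\qquad
  |\partial^2a|\le C(\lambda^3+\lambda^2s^{-3}).
\]
Write $F_{\Omega+a}=F_0+F_1+F_2$ and $\D F_{\Omega+a}=X_0+X_1+X_2$. The indices mark the value at $(h,a)=0$, the part linear in $(h,a)$, and the remainder. Thus $F_1=d_\Omega a$ and $F_2=a\wedge a$. Covariant differentiation for $(g_0+h,\Omega+a)$ differs from that for $(g_0,\Omega)$ by multiplication with $a$ and with the Christoffel symbols, both $O(\lambda^2s)$. With \eqref{decay}, this gives
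\begin{align*}
  |F_0|&\le Cs^{-4},&|F_1|&\le C\lambda^2,&|F_2|&\le C\lambda^4s^2,\\
  |X_0|&\le Cs^{-5},&|X_1|&\le C(\lambda^3+\lambda^2s^{-3}),&|X_2|&\le C\lambda^4s.
\end{align*}
By Taylor's formula, the energy density with respect to $dz$ is
\[
  \eo(\Omega)+\ell(h,a)+\theta\lambda^2|F_\Omega|^2+O(\lambda^4s^{-4}+\lambda^6),
\]
uniformly in $R$. The error term has integral $O(\lambda^2\rho^2+\rho^6)=O(\lambda^{12/5})$ over $B_{\rho/\lambda}$.

\textbf{Step 4: Averaging.} The coefficients of $\ell$ do not depend on $R$. The average of $a$ is zero, and by \eqref{average} that of $h$ is $-\frac K2\lambda^2|z|^2g_0+O(\lambda^3s^3)$. By \eqref{ellbound}, the cubic error contributes $O(\lambda^3)$, and extending the integral of the main term to $\R^6$ costs $O(\lambda^4\rho^{-2})$. From \eqref{firstvar} and \eqref{outside} we conclude
\[
  \int_{SO(6)}E(A_{\lambda,R})\,dR\le I(P)+\sigma(q)-(cK-\theta)\lambda^2\int_{\R^6}|F_\Omega|^2+C\lambda^{12/5}.
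\]
Since $cK>\theta$ and $F_\Omega\not\equiv0$, the assertion follows for small $\lambda$.\qed

\section{A sharp inequality on flat manifolds}\label{sec:flat}

We return to arbitrary $n\ge3$ and put $p:=\frac{2n}{n+2}\in(1,2)$. Our aim is a surgery at a fixed radius whose cost involves only $\|F_A\|_{L^p}^2$, and no derivatives of the curvature. First we need a Coulomb gauge on the whole annulus.

\begin{lemma}\label{coulomb}
For every $\delta>0$ there is $\eps>0$ such that every smooth connection on the Euclidean annulus $T$ with $\nu_A(T)<\eps$ has a smooth trivialization over $U$ in which
\[
  d^*A=0,\qquad\|A\|_{L^{2n}(U)}\le\delta,\qquad\|A\|_{W^{1,p}(U)}\le C\|F_A\|_{L^p(U)}.
\]
\end{lemma}

{\bf Proof,} by the continuity method of \cite{Uh}. Call a form $a\in W^{1,3n/2}(U)$ \emph{admissible} if $d^*a=0$, its normal component on $\partial U$ vanishes, and $\|a\|_{L^{2n}}\le\delta$. Since $H^1(U;\R)=0$, the first two conditions imply $\|a\|_{W^{1,s}}\le C_s\|da\|_{L^s}$, see \cite[Thm.~5.1]{We}. For $s<2n$ we also have $\|a\wedge a\|_{L^s}\le C\|a\|_{L^{2n}}\|a\|_{W^{1,s}}$. We may assume $\delta$ so small that admissible forms satisfy
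\begin{equation}\label{apriori}
  \|a\|_{W^{1,s}}\le C\|F_a\|_{L^s}\qquad\mbox{for }s\in\{p,n,3n/2\}.
\end{equation}
Arguing by contradiction with Lemma~\ref{annulus}, we find for small $\eps$ a trivialization over $\overline U$ in which $\|A\|_{H(U)}$ is as small as we please. Then so is $\|F_{tA}\|_{L^n}$ for $0\le t\le1$.

Consider the set of $t\in[0,1]$ for which $tA$ is $W^{2,3n/2}$-gauge equivalent to an admissible form $a$. It contains $0$, and it is closed by \eqref{apriori} with $s=3n/2$ and weak compactness. By \eqref{apriori} with $s=n$, these forms even satisfy $\|a\|_{L^{2n}}\le\delta/2$. The linearization of the gauge conditions at $a$ is $\xi\mapsto(d^*d\xi+d^*[a,\xi],\partial_r\xi|_{\partial U})$. On $W^{2,3n/2}$, it differs from the Neumann problem for the Laplacian by an operator of norm at most $C\delta$. It is thus an isomorphism from functions of mean zero onto compatible Neumann data, and our set is open by the implicit function theorem. Hence it contains $t=1$. The gauge is smooth in $U$ by elliptic regularity.\qed

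\begin{lemma}\label{cutoff}
Let $\eps>0$ be sufficiently small, and let $A$ be a smooth connection over the Euclidean ball $B_6$ with $\nu_A(T)<\eps$. Then surgery can be performed in such a way that
\begin{gather*}
  \Eo(A^\inn)\le\int_{B_6}\eo(A)+C\|F_A\|^2_{L^p(B_6)},\\
  \nu_{A^\out}(B_6)\le C\eps^{2/n},\qquad
  \|F_{A^\out}\|_{L^p(B_6)}\le C\|F_A\|_{L^p(B_6)},
\end{gather*}
with $C$ independent of $\eps$ and $A$.
\end{lemma}

{\bf Proof.} We use the gauge of Lemma~\ref{coulomb}, with $\delta\le1$ to be fixed below. Choose a radial $\psi\in C_c^\infty(U)$ with $0\le\psi\le1$ and $\psi=1$ on $B_4\setminus B_2$, and let
\[
  \eta:=1-\psi^{4n}\ \mbox{ on }B_3,\qquad\eta:=0\ \mbox{ outside }B_3.
\]
The high power is chosen so that the energy removed by the cutoff pays for the errors it creates.

\textbf{Step 1: Weighted interpolation.} Define
\begin{align*}
  W_1&:=\sum_{j=0}^{n-2}\psi^{n+j+1}|\partial^jA|
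        +\psi^n\sum_{j_1,\ldots,j_l}\ \prod_{i=1}^l\psi^{j_i+1}|\partial^{j_i}A|,\\
  W_2&:=\psi^{3n}|A|^n+\psi^{4n}|A|^{2n},
\end{align*}
where the second sum runs over the tuples in \eqref{weights}, and
\[
  J:=\int(W_1^2+W_2),\qquad
  {\mathcal N}:=\sum_{j=0}^{n-1}\int\psi^{2(n+j+1)}|\partial^jA|^2.
\]
Both are finite, since $A$ is smooth. We claim that for every $\tau>0$,
\begin{equation}\label{interpol}
  J\le C(\tau+\delta){\mathcal N}+C_\tau\|A\|^2_{L^1(U)}.
\end{equation}
As $\psi$ is Lipschitz, the set $\{\psi>0\}$ has a cover of bounded overlap by balls $B_r(x)$ on which $\psi$ is comparable to $r$. On such a ball put $a(z):=rA(x+rz)$, so that $\|a\|_{L^{2n}(B_1)}\le\delta$. On $B_1$ we have
\begin{gather*}
  \|a\|^2_{W^{n-2,2}}\le\tau\|a\|_H^2+C_\tau\|a\|^2_{L^1},\\
  \int\prod_{i=1}^l|\partial^{j_i}a|^2+\int\big(|a|^n+|a|^{2n}\big)\le C\delta\|a\|_H^2.
\end{gather*}
The first line is Ehrling's lemma. The second follows from H\"older's inequality, $\|a\|_{L^{2n}}\le C\|a\|_H$ and the Gagliardo-Nirenberg inequality
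\[
  \|\partial^ja\|_{L^{2n/(j+1)}}\le C\|a\|_H^{j/(n-1)}\|a\|_{L^{2n}}^{1-j/(n-1)},
\]
because $l\ge2$, $j_1+\ldots+j_l\le n-1$ and $n\ge3$. We multiply both lines by $r^{4n}$ and sum over the balls. Since $r^{2n}\|a\|_{L^1(B_1)}=r\|A\|_{L^1(B_r(x))}$, this proves \eqref{interpol}.

\textbf{Step 2: An elliptic estimate.} For the compactly supported form $v:=\psi^{2n}A$, Plancherel's theorem gives
\[
  \|\partial^{n-1}v\|_{L^2}\le C\big(\|Lv\|_{L^2}+\|\partial^{n-2}d^*v\|_{L^2}\big).
\]
By the product rule, \eqref{poly} and $d^*A=0$, we have
\[
  |\partial^{n-1}v-\psi^{2n}\partial^{n-1}A|+|Lv-\psi^{2n}\D F_A|+|\partial^{n-2}d^*v|\le CW_1.
\]
Consequently ${\mathcal N}\le C\int\psi^{4n}\eo(A)+CJ$. For small $\tau$ and $\delta$, we insert this in \eqref{interpol} and absorb $J$, which yields
\begin{equation}\label{Jbound}
  J\le C(\tau+\delta)\int\psi^{4n}\eo(A)+C_\tau\|F_A\|^2_{L^p(U)}.
\end{equation}

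\textbf{Step 3: Cutting off.} On $B_3\cap U$, every term of $\D F_{\eta A}-\eta\,\D F_A$ contains a factor $1-\eta$ or a derivative of $\eta$. Since $|\partial^j(1-\eta)|\le C\psi^{4n-j}$, we get
\[
  |\D F_{\eta A}-\eta\,\D F_A|^2\le C(1-\eta)W_1^2,\qquad
  |F_{\eta A}-\eta F_A|^n\le C(1-\eta)^{n-1}W_2.
\]
Where $\eta<1$, convexity gives $|\eta X+X'|^s\le\eta|X|^s+(1-\eta)^{1-s}|X'|^s$ for $s\in\{2,n\}$. Where $\eta=1$, both differences vanish. Hence
\[
  \eo(\eta A)\le\eta\,\eo(A)+C(W_1^2+W_2).
\]
As $\eta\le1-\psi^{4n}$ on all of $B_6$, integration gives
\[
  \Eo(A^\inn)\le\int_{B_6}\eo(A)-\int\psi^{4n}\eo(A)+CJ.
\]
By \eqref{Jbound}, the first assertion follows once $\tau$ and $\delta$ are fixed small enough.

Step 2 also shows $\|A\|^2_{H(B_4\setminus B_2)}\le C{\mathcal N}\le C\eps^{2/n}$, which bounds $\nu_{A^\out}(B_6)$. The last assertion follows from $|F_{\chi A}|\le|F_A|+C(|A|+|A|^2)$ and Lemma~\ref{coulomb}.\qed

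For a bundle $P$ that is isomorphic to a flat one off a point, we define
\[
  \sigma_*(P):=\inf\{\sigma(q):\ P\cong P_0\#q\mbox{ with $P_0$ flat}\}.
\]
This number does not depend on the metric of $M$. By Lemma~\ref{basic}\,(iii), we have $I(P)\le\sigma_*(P)$ for every metric.

\begin{proposition}\label{sharp}
Let $M$ be flat, and let $P$ be isomorphic to a flat bundle off a point. Then there is a constant $C$ such that all connections on $P$ satisfy
\[
  \sigma_*(P)\le\Eo(A)+C\|F_A\|_{L^p(M)}^2.
\]
\end{proposition}

{\bf Proof.} Otherwise there are smooth connections with
\begin{equation}\label{contra}
  \Eo(A_i)+i\,\|F_{A_i}\|^2_{L^p}<\sigma_*(P).
\end{equation}
For $Z_n$, Theorem~\ref{known}\,(i) gives $\|F_{A_i}\|_{L^n}\le C(1+\|F_{A_i}\|_{L^2})$, and interpolation between $L^p$ and $L^n$ then bounds $\|F_{A_i}\|_{L^2}$. So for both functionals $E(A_i)$ and $\nu_{A_i}(M)$ are bounded. Let $\nu$ be the weak* limit of a subsequence of $\nu_{A_i}$, and $\Sigma:=\{x:\nu(\{x\})\ge\eps_0\}$.

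Fix $\eps$ so small that Lemma~\ref{cutoff} holds and its bound $C\eps^{2/n}$ is less than $\eps_0$. Then fix $r>0$ such that the balls $B_{6r}(x)$, $x\in\Sigma$, are Euclidean and disjoint, with $\nu(\overline B_{6r}(x)\setminus\{x\})<\eps$. For large $i$, we apply the rescaled Lemma~\ref{cutoff} in each of these balls.

The connections $A_i^\out$ satisfy the assumption of Lemma~\ref{compact}, and their curvatures tend to zero in $L^p$. Along a subsequence they therefore live on one bundle, which is flat by Corollary~\ref{regular}. By the subadditivity of $\sigma$, the inner parts satisfy
\[
  \sigma_*(P)\le\sum_{x\in\Sigma}\Eo(A_{i,x}^\inn)\le\Eo(A_i)+C\|F_{A_i}\|^2_{L^p},
\]
with $C$ independent of $i$. This contradicts \eqref{contra}.\qed

\section{Existence and nonexistence of minimizers}

\subsection{Arbitrary bundles in the critical dimension}\label{sec:general}

\begin{theorem}\label{main}
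Let $n\ge3$, let $M$ be a closed connected Riemannian manifold of dimension $2n$, and let $P\to M$ be a principal bundle with compact structure group $G$. Let $E$ be $Y_n$ or $Z_n$. Then there are a bundle $P_0$, a regular minimizer $A_0$ of $E$ on $P_0$, and $N\ge0$ minimizing bubbles $\Omega_j$ of nonzero classes $q_j\in\pi_{2n-1}(G)$ such that
\[
  P\cong P_0\#q_1\#\ldots\#q_N\qquad\mbox{and}\qquad
  I(P)=E(A_0)+\sum_{j=1}^N\Eo(\Omega_j).
\]
In particular, $P_0$ is isomorphic to $P$ over the complement of a point.
\end{theorem}

{\bf Proof.} Let $A_i$ be a smooth minimizing sequence.

\textbf{Step 1: Removing the concentration points.} By Theorem~\ref{known}\,(i), we may assume that $\nu_{A_i}$ converges weakly* to a finite measure $\nu$. The set $\Sigma:=\{x:\nu(\{x\})\ge\eps_0\}$ is finite. Choose $r_i\to0$ so slowly that $\nu_{A_i}(B_{r_i/2}(x))\to\nu(\{x\})$ for all $x\in\Sigma$. For these $x$ and all small $r>0$, we then have
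\begin{equation}\label{noconc}
  \limsup_{i\to\infty}\nu_{A_i}\big(B_r(x)\setminus B_{r_i/2}(x)\big)\le\nu\big(\overline B_r(x)\setminus\{x\}\big).
\end{equation}
The right-hand side tends to zero with $r$. So Lemma~\ref{annulus} applies, and surgery at all points of $\Sigma$ yields connections $A_i^\out$ and bubbles $A_{i,x}^\inn\in\Cq(q_{i,x})$.

After rescaling by $r_i$, the curvature of $A_{i,x}^\inn$ is supported in $B_4$, and the metrics converge smoothly to $g_0$. The inequalities of Kato and Poincar\'e bound all derivatives $D^jF$, $j\le n-2$, of these bubbles in $L^2$. Replacing the metric by $g_0$ therefore changes their energy by $o(1)$. With \eqref{neck}, we obtain
\begin{equation}\label{splitM}
  E(A_i)\ge E(A_i^\out)+\sum_{x\in\Sigma}\sigma(q_{i,x})-o(1).
\end{equation}

\textbf{Step 2: Passing to the limit.} By Proposition~\ref{bubbles}\,(i), we may assume that $q_{i,x}=q_x$ does not depend on $i$. By \eqref{noconc}, \eqref{neck} and the definition of $\Sigma$, Lemma~\ref{compact} applies to $A_i^\out$. Along a subsequence, these connections live on one bundle $P_0$ and converge weakly to some $A_0$. The bundle $P$ is the connected sum of $P_0$ with the classes $q_x$.

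\textbf{Step 3: The energy identity.} From \eqref{splitM}, lower semicontinuity and Lemma~\ref{basic}\,(iii), we infer
\[
  I(P)\ge E(A_0)+\sum_{x\in\Sigma}\sigma(q_x)\ge I(P_0)+\sum_{x\in\Sigma}\sigma(q_x)\ge I(P).
\]
Hence equality holds. So $A_0$ minimizes $E$ on $P_0$, and it is regular by Lemma~\ref{compact}. It remains to drop the classes $q_x=0$ and to decompose the others by Proposition~\ref{bubbles}\,(ii).\qed

\begin{corollary}\label{family}
(i) Let ${\mathcal P}$ be a nonempty family of bundles over $M$ which contains, with each member, all bundles isomorphic to it off a point. Then some regular connection minimizes $E$ among all connections on all bundles in ${\mathcal P}$.

(ii) If $\pi_{2n-1}(G)=0$, every bundle over $M$ carries a regular minimizer.
\end{corollary}

{\bf Proof.} Steps 1 and 2 above apply equally to a minimizing sequence on varying bundles in ${\mathcal P}$. They give $P_0\in{\mathcal P}$ and $E(A_0)\le\lim E(A_i)$, which proves (i). In case (ii), Theorem~\ref{main} forces $N=0$.\qed

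Taking for ${\mathcal P}$ the $SU(k)$-bundles with given real Chern classes $c_1,\ldots,c_{n-1}$, we recover the minimizers of \cite[Thm.~8.3]{GS}. Taking the smallest family that contains the bundle over $S^5\times S^{2n-5}$ from the introduction, we get a minimizer which is not flat, since its bundle is still nontrivial over $S^5$. Part (ii) applies, for instance, to $SU(3)$ in dimension eight.

\subsection{Prescribed bundles in dimension six}\label{sec:fixed}

\begin{theorem}\label{six}
Let $M$ be a closed connected Riemannian six-manifold, and let $P\to M$ be any principal bundle with compact structure group.

(i) If $\Scal>0$ at some point, then $P$ carries a minimizer of $Y_3$ of class $C^4$.

(ii) If $\Scal>3$ at some point, then $P$ carries a smooth minimizer of $Z_3$.
\end{theorem}

{\bf Proof.} The two constants are the values of $30\,\theta/c$. Suppose that $N\ge1$ in Theorem~\ref{main}. Since $I(P_0)$ and $\sigma(q_1)$ are attained, Lemma~\ref{basic}\,(iii) and Proposition~\ref{strict} give
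\[
  I(P)\le I(P_0\#q_1)+\sum_{j=2}^N\sigma(q_j)<I(P_0)+\sum_{j=1}^N\sigma(q_j)=I(P).
\]
This is impossible, so $N=0$ and $P_0\cong P$.\qed

Both assumptions can be achieved by a conformal change that is supported in a small ball and is arbitrarily small in $C^1$. They therefore place no restriction on the topology or the conformal class of $M$.

\subsection{Bundles without minimizers}\label{sec:non}

\begin{theorem}\label{non}
Let $n\ge3$, and let $(M,g)$ be a flat torus of dimension $2n$. Let $P$ be a $G$-bundle over $M$ which is not flat, but is isomorphic to a flat bundle off a point.

(i) For all large $t$, the functional $Z_n$ of the metric $t^2g$ has no minimizer on $P$.

(ii) Let ${\mathcal L}$ be a nontrivial $U(1)$-bundle over $M$. For all large $j$, the functional $Y_n$ has no minimizer on the $(U(1)\times G)$-bundle ${\mathcal L}^j\times_MP$. Here ${\mathfrak u}(1)\oplus\gg$ carries the product inner product.

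Moreover, in dimension six the following holds.

(iii) On a round $S^6$ with $\Scal<3$, no nontrivial bundle carries a minimizer of $Z_3$.
\end{theorem}

{\bf Proof.} In all three cases, Corollary~\ref{regular} shows that $F_A\not\equiv0$ for every connection $A$ on the $G$-bundle in question.

(i) In terms of $g$, the functional of the metric $t^2g$ is $\Eo(A)+t^{2n-4}\|F_A\|^2_{L^2}$. Since $p<2$, Proposition~\ref{sharp} shows that for large $t$ it is strictly greater than $\sigma_*(P)$ for every $A$. But its infimum is at most $\sigma_*(P)$.

(ii) Here the curvature of ${\mathcal L}^j$ takes over the role of the lower order term. The bundle ${\mathcal L}^j$ has a connection with parallel curvature $j\omega$, where $\omega\ne0$. Put $\tau:=j|\omega|$, which we assume to be at least $1$, and let $V$ be the volume of $M$. For flat $P_0$ we have $I({\mathcal L}^j\times_MP_0)\le\tau^nV$. By Lemma~\ref{basic}\,(iii),
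\begin{equation}\label{upper}
  I({\mathcal L}^j\times_MP)\le\tau^nV+\sigma_*(P).
\end{equation}
There is $c_0>0$ such that for all $a,b\ge0$,
\begin{equation}\label{elementary}
  \big[(a^2+b^2)^{n/2}-a^n-b^n\big]+\big[a^n-1-n(a-1)\big]\ge c_0\min\{b^2,1\}.
\end{equation}
Indeed, both brackets are nonnegative, and the second is bounded away from zero for $a\le\frac12$. The first is nondecreasing in $a$ and in $b$. As $n>2$, it is at least $c_0b^2$ for $a=\frac12$ and $b\le1$.

A connection $\widehat A$ on the product consists of a connection on ${\mathcal L}^j$, with curvature $f$, and a connection $A$ on $P$. Since $f-j\omega$ is exact, $\int\<f,\omega\>=j|\omega|^2V$, and thus $\int|f|\ge\tau V$. We integrate \eqref{elementary} with $a=|f|/\tau$ and $b=|F_A|/\tau$, and find
\begin{equation}\label{lower}
  Y_n(\widehat A)\ge\tau^nV+Y_n(A)+c_0\tau^{n-2}\int_M\min\{|F_A|^2,1\}.
\end{equation}
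Suppose that $\widehat A$ is a minimizer. Then \eqref{upper} and \eqref{lower} give $\|F_A\|_{L^n}^n\le\sigma_*(P)$. Using H\"older's inequality with $\frac1p=\frac12+\frac1n$, we deduce
\[
  \|F_A\|^2_{L^p}\le C\int_{\{|F_A|\le1\}}|F_A|^2+2\|F_A\|_{L^n}^2\,{\rm vol}\{|F_A|>1\}
  \le C\int_M\min\{|F_A|^2,1\},
\]
with $C$ independent of $j$. The last integral is positive. For large $j$, Proposition~\ref{sharp} and \eqref{lower} therefore imply $Y_n(\widehat A)>\tau^nV+\sigma_*(P)$, which contradicts \eqref{upper}.

(iii) The sphere has curvature $K<\frac1{10}$. For every connection $A$ on $Q_q$, $q\ne0$, Lemmas~\ref{conformal} and~\ref{basic}\,(iii) give
\[
  Z_3(A)=\Eo_{g_0}(A)+(1-10K)\int_{S^6}|F_A|^2\,dv>\sigma(q)\ge I(Q_q).
\]
So $A$ is not a minimizer.\qed

\begin{remark}\rm
Bundles $P$ as in Theorem~\ref{non} exist for every $n$. For $G=SU(k)$ with $k\ge n$, we have $\pi_{2n-1}(G)\cong{\mathbb Z}$. If $q\ne0$, then $(M\times G)\#q$ has a nonzero Chern number $c_n$ and is not flat. By (ii), the assumption in Theorem~\ref{six}\,(i) therefore cannot be weakened to $\Scal\ge0$. By (iii), the constant $3$ in Theorem~\ref{six}\,(ii) cannot be lowered.
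\end{remark}

For the groups considered in \cite{GS}, we arrive at a complete characterization.

\begin{corollary}
Let $n\ge3$ and $k\ge2$. The functional $Z_n$ has a minimizer on every $SU(k)$-bundle over every closed Riemannian $2n$-manifold if and only if $\pi_{2n-1}(SU(k))=0$.
\end{corollary}

{\bf Proof.} Sufficiency is Corollary~\ref{family}\,(ii). Conversely, let $q\ne0$ and let $M$ be a flat torus. The attaching map of the top cell of $M$ becomes null-homotopic after one suspension. By the Puppe sequence, $P:=(M\times SU(k))\#q$ is therefore nontrivial. On the other hand, commuting elements of $SU(k)$ lie in a common maximal torus, so all flat $SU(k)$-bundles over $M$ are trivial. Hence $P$ is not flat, and Theorem~\ref{non}\,(i) applies.\qed

\end{document}
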